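# A short proof of the symmetry gap for non-degenerate almost complex 6-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kruglikov and Winther proved that an almost complex 6-manifold with non-degenerate Nijenhuis tensor is either locally $G_2$-symmetric or has at most ten independent symmetries, and that only three local models attain ten. Their proof uses normal forms, Lie algebra cohomology and computer algebra. We give a short proof that uses none of these. The main point is that ten symmetries force every invariant tensor to be fixed by $e^{2\pi J/3}$. The argument works at every point, so it also excludes singular orbits.

## 1. Introduction

Let $(M,J)$ be a smooth connected almost complex manifold of real dimension 6. We regard its tangent spaces as complex vector spaces. The Nijenhuis tensor
$$N(X,Y)=[JX,JY]-J[JX,Y]-J[X,JY]-[X,Y]$$
is a conjugate-linear map $\Lambda^2_{\mathbb C}TM\to TM$. We call $J$ *non-degenerate* if this map is bijective at every point.

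A *symmetry* is a vector field $X$ with $\mathcal L_XJ=0$. Write $\mathfrak{sym}(J)$ for the Lie algebra of symmetries and $\mathfrak{sym}_x(J)$ for the algebra of germs of local symmetries at $x$. Put
$$\zeta=e^{2\pi i/3},\qquad \theta=-\tfrac12+\tfrac{\sqrt3}{2}J ,$$
so that $\theta$ is multiplication by $\zeta$ on $TM$.

### The models

Let $E=\mathbb C^2$ carry the real part of a non-degenerate Hermitian form. Form the orthogonal sum $\mathbb R^5=E\oplus\mathbb Re$ with $\langle e,e\rangle=\pm1$, and let $G$ be the identity component of its orthogonal group. The element $a=\zeta\,\mathrm{id}_E\oplus1$ has centralizer $K=U(E)$ in $G$. Up to the overall sign of the form, there are three possibilities for $G/K$:
$$\begin{aligned}
M_1&=SO(5)/U(2)=Sp(2)/SU(2)U(1),\\
M_2&=SO_0(4,1)/U(2)=Sp(1,1)/SU(2)U(1),\\
M_3&=SO_0(3,2)/U(1,1)=Sp(4,\mathbb R)/SU(1,1)U(1).
\end{aligned}$$
The second descriptions come from the spin coverings. On the tangent space at the origin, $a$ has order three and no non-zero fixed vector. So there is a unique invariant almost complex structure for which $a$ acts there as $\theta$. We give $M_j$ this structure.

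**Theorem.** *Let $(M,J)$ be connected and non-degenerate, with $\dim\mathfrak{sym}(J)\ge10$. Then one of the following holds.*

**(a)** *$J$ is locally $G_2$-symmetric: each $\mathfrak{sym}_x(J)$ is a real form of $G_2$, and $(M,J)$ is everywhere locally isomorphic to the octonionic structure on $S^6=G_2^c/SU(3)$ or on $S^{2,4}=G_2^*/SU(2,1)$.*

**(b)** *$\dim\mathfrak{sym}(J)=10$, this algebra is transitive at every point, and $(M,J)$ is everywhere locally isomorphic to one of $M_1,M_2,M_3$.*

*Conversely, each $M_j$ is non-degenerate and has symmetry algebra of dimension exactly 10. For a suitable invariant metric, $M_1$ is strictly nearly Kähler, and $M_2,M_3$ are strictly nearly pseudo-Kähler of signature $(4,2)$.*

**Corollary.** *If $(M,J)$ is connected and non-degenerate and $\dim\operatorname{Aut}(J)=10$, then $(M,J)$ is globally isomorphic to $M_1$, $M_2$ or $M_3$.*

### Previous work

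Kruglikov [K] proved that the linear isotropy representation is faithful, that the symmetry dimension is at most 14, and that equality characterizes the two $G_2$ structures. The gap between 14 and 10, with the three models near regular points, is Theorem 1 of Kruglikov and Winther [KW1]. Global homogeneity is their Theorem 2.

Their proof starts from [K] and from four families of normal forms for $N$. It lists the possible isotropy algebras $\mathfrak h$ and computes $H^1(\mathfrak h,\operatorname{Hom}(\mathfrak m,\mathfrak h))$ in Maple, where $\mathfrak m$ is the isotropy module. Solvable isotropy is excluded by solving the Jacobi equations by computer. Reductive isotropy, intransitive actions and singular orbits each require a further case analysis.

The erratum [KW2] corrects a separate statement of [KW1] about nine-dimensional symmetry. It also redoes, again in Maple, one solvable case needed for the gap theorem. I know of no other proof of the gap theorem. Nine-dimensional symmetry is not treated here.

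### What is new

The contribution is the proof, which has four steps.

1. Near each point there is an invariant $SU(p,q)$-structure. One construction covers all algebraic types of $N$ (§2).
2. A tensor annihilated by a subalgebra of $\mathfrak{su}(p,q)$ of dimension at least 4 is fixed by $\theta$ (§3).
3. Hence all invariant tensors are parallel, and $\theta$ induces an automorphism of order three of the local symmetry algebra (§4).
4. Non-degeneracy then forces this algebra to be simple, of type $B_2$ or $G_2$ (§5).

The models are read off in §6. No result of [K], [KW1] or [KW2] is used. Conclusion (b) is slightly stronger than Theorem 1 of [KW1], since it holds at all points and not only at regular ones.

Several ingredients have precedents. Bryant [Br, §2] describes $N$ by a pair of Hermitian matrices. A volume normalization like ours is used for para-complex structures in [KW3, §2]. The highest weight argument in §3 is of a kind familiar from the theory of epimorphic subgroups [BB]. Section 4 adapts the standard reasoning for 3-symmetric spaces, whose relation to nearly Kähler geometry is due to Wolf and Gray [WG, Gr].

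### Standard facts used

We use basic semisimple Lie theory. In particular, the complex simple Lie algebras of dimension at most 14 are $A_1,A_2,B_2,G_2$, of dimensions $3,8,10,14$. We also use three textbook facts from geometry.

**(A)** A Killing field on a connected pseudo-Riemannian manifold is determined by its 1-jet at one point.

**(B)** Let $\nabla$ be a connection with parallel torsion $T$ and parallel curvature $R$. Let $F:T_xM\to T_yM$ be a linear isomorphism carrying $T_x,R_x$ to $T_y,R_y$. Then $f_F=\exp_y\circ F\circ\exp_x^{-1}$ is an affine isomorphism between corresponding normal neighbourhoods [KN, Ch. VI, §7].

**(C)** A finite-dimensional transitive Lie algebra of germs of vector fields is determined, up to local diffeomorphism, by the abstract algebra and its isotropy subalgebra (Lie). An invariant tensor germ is determined by its value at the base point.

## 2. An invariant metric and volume form

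**Lemma 1.** *Let $J$ be non-degenerate. Every $x\in M$ has a connected neighbourhood $U$ carrying a complex volume form $\Omega$ and a non-degenerate Hermitian form $H$ that are preserved by all symmetries defined on open subsets of $U$.*

*Proof.* For a non-zero complex volume form $\Omega$ on a tangent space, put
$$B_\Omega(u,v)=\Omega(u\wedge N^{-1}v).$$
This is a non-degenerate sesquilinear form. The number
$$\delta(\Omega)=\frac{\det\big(B_\Omega(e_j,e_k)\big)}{|\Omega(e_1,e_2,e_3)|^2}\in\mathbb C^*$$
does not depend on the complex basis $e_1,e_2,e_3$. For $r>0$ we have $\delta(re^{i\varphi}\Omega)=re^{3i\varphi}\delta(\Omega)$. So the equation $\delta(\Omega)=1$ has exactly three solutions at each point, and near $x$ they form three smooth sections.

Choose one section $\Omega$. The local flow of a symmetry permutes the three solutions, so by continuity it preserves $\Omega$. It therefore preserves $B_\Omega$, and also the unique Hermitian forms $H_1,H_2$ with $B_\Omega=H_1+iH_2$.

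The polynomial $t\mapsto\det(H_1+tH_2)_x$ is non-zero at $t=i$, so it is non-zero at some real $t$. For this constant $t$, the form $H=H_1+tH_2$ is non-degenerate near $x$. ∎

Thus symmetries on $U$ are Killing fields of $g=\operatorname{Re}H$. By (A), the set where the 1-jet of a symmetry vanishes is open as well as closed. Since $M$ is connected,
$$\mathfrak{sym}(J)\longrightarrow\mathfrak{sym}_x(J)\quad\text{is injective for every }x. \tag{1}$$

A symmetry $X$ vanishing at $y\in U$ acts on $T_yM$ by $Y_y\mapsto[X,Y]_y$. By (A) and Lemma 1, this linear isotropy representation is an embedding
$$\{X\in\mathfrak{sym}_y(J):X_y=0\}\hookrightarrow\mathfrak{su}(H_y). \tag{2}$$
In particular, $\dim\mathfrak{sym}_y(J)\le6+8=14$.

## 3. The key lemma

**Lemma 2.** *Let $H$ be a non-degenerate Hermitian form on $V=\mathbb C^3$, and let $\mathfrak h\subset\mathfrak{su}(H)$ be a real subalgebra with $\dim\mathfrak h\ge4$. If a tensor $S$ on the real vector space $V$ is annihilated by $\mathfrak h$, then it is fixed by $\zeta\,\mathrm{id}_V$.*

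*Proof.* Suppose first that $\mathfrak h$ preserves no null complex line. We claim that $\mathfrak h$ contains the stabilizer of some non-null line $\ell$.

If $V$ is reducible over $\mathbb C$, then $\mathfrak h$ preserves a line $\ell$, because the orthogonal complement of an invariant plane is an invariant line. The stabilizer of $\ell$ is isomorphic to $\mathfrak u(\ell^\perp)$ and has dimension 4, so it equals $\mathfrak h$.

If $V$ is irreducible, then $\mathfrak h_{\mathbb C}\subset\mathfrak{sl}(V)$ is semisimple [Hu, §19.1]. By dimension it is $\mathfrak{sl}_2\oplus\mathfrak{sl}_2$ or $\mathfrak{sl}_3$. The former has no faithful three-dimensional representation, so $\mathfrak h=\mathfrak{su}(H)$. This proves the claim.

Hence $\mathfrak h$ contains the operator $z$ equal to $i$ on $\ell^\perp$ and to $-2i$ on $\ell$. Since $\exp(2\pi z/3)=\zeta\,\mathrm{id}_V$, the lemma follows in this case.

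Now suppose that $\mathfrak h$ preserves a null line. Choose a basis whose first vector spans it and in which $\pm H(u,v)=u_1\bar v_3+u_2\bar v_2+u_3\bar v_1$. The stabilizer $\mathfrak p$ of the line is the five-dimensional algebra of matrices
$$A(\lambda,\mu,t)=\begin{pmatrix}\lambda&\mu&it\\0&\bar\lambda-\lambda&-\bar\mu\\0&0&-\bar\lambda\end{pmatrix},\qquad\lambda,\mu\in\mathbb C,\quad t\in\mathbb R.$$
Let $\mathfrak n$ be the three-dimensional ideal $\{\lambda=0\}$.

We show that $\mathfrak n\subset\mathfrak h$. Otherwise $\mathfrak h+\mathfrak n=\mathfrak p$, so $\lambda$ takes all complex values on $\mathfrak h$. As $\dim(\mathfrak h\cap\mathfrak n)\ge2$, some element of $\mathfrak h\cap\mathfrak n$ has $\mu\ne0$. Bracketing it with $A(\lambda,*,*)$ multiplies $\mu$ by $2\lambda-\bar\lambda$, which can be any complex number. So $\mu$ takes all complex values on $\mathfrak h\cap\mathfrak n$. Since
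$$[A(0,1,*),A(0,i,*)]=A(0,0,2),$$
we get $\mathfrak n\subset\mathfrak h$ after all. Because $\dim\mathfrak h\ge4$, the algebra $\mathfrak h$ also contains some $D=A(\lambda,0,0)$ with $\lambda\ne0$.

We have $V\otimes_{\mathbb R}\mathbb C\cong V\oplus V^*$ as $SU(H)$-modules. So the action on complexified tensors extends to a holomorphic representation of $SL_3(\mathbb C)$. Decompose $S$ into weight vectors for the diagonal torus.

The tensor $S$ is killed by $D$ and by $\mathfrak n_{\mathbb C}$, the algebra of all strictly upper triangular matrices. The torus centralizes $D$ and normalizes $\mathfrak n_{\mathbb C}$, so these also kill every component of $S$. A non-zero component is therefore a highest weight vector, and its weight has the form
$$\operatorname{diag}(t_1,t_2,t_3)\mapsto t_1^m t_3^{-n},\qquad m,n\ge0.$$
Since $D$ kills it, $m\lambda+n\bar\lambda=0$. Comparing absolute values gives $m=n$. Hence $\zeta\,\mathrm{id}_V$ acts on the component by $\zeta^{m-n}=1$. ∎

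## 4. An automorphism of order three

Assume from now on the hypotheses of the Theorem. Fix any $x\in M$. Put $\mathfrak g=\mathfrak{sym}_x(J)$, and let $\mathfrak k\subset\mathfrak g$ consist of the germs vanishing at $x$. By (1) and (2), $10\le\dim\mathfrak g\le14$.

**Lemma 3.** *The algebra $\mathfrak g$ is transitive. It has an automorphism $\sigma$ of order three that is the identity on $\mathfrak k$ and induces $\theta$ on $\mathfrak g/\mathfrak k=T_xM$. Moreover, the germs of $J$ at any two points of $M$ are isomorphic.*

*Proof.* Take $U$ and $g=\operatorname{Re}H$ from §2, and let $\nabla^g$ be the Levi-Civita connection. The connection
$$\nabla_XY=\tfrac12\big(\nabla^g_XY-J\nabla^g_X(JY)\big)$$
is preserved by all symmetries. It satisfies $\nabla J=0$, and hence $\nabla\theta=0$.

Let $S$ be a tensor field on $U$ invariant under $\mathfrak{sym}(J)$. At each $y\in U$, the elements of $\mathfrak{sym}(J)$ vanishing at $y$ form an algebra of dimension at least $10-6=4$. This algebra embeds in $\mathfrak{su}(H_y)$ by (1) and (2), and it annihilates $S_y$. Lemma 2 gives $\theta\cdot S=S$ throughout $U$.

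The same applies to the invariant tensor field $\nabla S$. Hence, for every tangent vector $v$,
$$\nabla_{\theta v}S=\theta\cdot(\nabla_vS)=\nabla_v(\theta\cdot S)=\nabla_vS.$$
Since $\theta-1$ is invertible, $\nabla S=0$.

In particular, the torsion and curvature of $\nabla$ are parallel and fixed by $\theta$. So (B) applies both to parallel transports and to $F=\theta_x$. In both cases $f_F$ preserves $J$, because $f_F^*J$ and $J$ are parallel and agree at $x$.

Let $F_t$ be parallel transport along the geodesic $\exp_x(tv)$. For small $t$, the maps $f_{F_t}$ form a smooth family of $J$-preserving maps on a fixed neighbourhood of $x$, with $f_{F_0}=\mathrm{id}$. Their derivative at $t=0$ is a symmetry with value $v$ at $x$. Thus $\mathfrak g$ is transitive.

It follows that the germs of $J$ at all points near $x$ are isomorphic. Since $x$ is arbitrary and $M$ is connected, the germs at all points are isomorphic.

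Finally, $s=f_{\theta_x}$ fixes $x$, and $s^3=\mathrm{id}$ near $x$. Let $\sigma=s_*$. Then $(\sigma X)_x=\theta X_x$ for $X\in\mathfrak g$. If $X\in\mathfrak k$, its linear isotropy action commutes with $\theta$, so $\sigma X$ and $X$ have the same linear isotropy action. By (2), $\sigma X=X$. ∎

## 5. The local symmetry algebra is simple

Decompose $\mathfrak g_{\mathbb C}$ into the eigenspaces of $\sigma$ for the eigenvalues $1,\zeta,\bar\zeta$:
$$\mathfrak g_{\mathbb C}=\mathfrak g_0\oplus\mathfrak g_+\oplus\mathfrak g_-.$$
Then
$$[\mathfrak g_0,\mathfrak g_\pm]\subset\mathfrak g_\pm,\qquad[\mathfrak g_\pm,\mathfrak g_\pm]\subset\mathfrak g_\mp,\qquad[\mathfrak g_+,\mathfrak g_-]\subset\mathfrak g_0. \tag{3}$$
By Lemma 3, $\mathfrak g_0=\mathfrak k_{\mathbb C}$. Evaluation at $x$ identifies $\mathfrak g_+$ and $\mathfrak g_-$ with $T^{1,0}_x$ and $T^{0,1}_x$, the eigenspaces of $J_x$ for $i$ and $-i$.

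Let $X,Y\in\mathfrak g_+$. The fields $JX-iX$ and $JY-iY$ vanish at $x$, so their bracket does too. Subtract this bracket from $N(X,Y)$, and use the identities $[JX,Y]=[X,JY]=J[X,Y]$, which hold for symmetries. This gives
$$N(X,Y)_x=2(i-J)J[X,Y]_x=4[X,Y]_x, \tag{4}$$
where the last step uses $[X,Y]_x\in T^{0,1}_x$.

Non-degeneracy says that $N:\Lambda^2T_x^{1,0}\to T_x^{0,1}$ is bijective. By (4) and its conjugate, this is equivalent to the following statement:
$$\text{the brackets }\Lambda^2\mathfrak g_+\to\mathfrak g_-\text{ and }\Lambda^2\mathfrak g_-\to\mathfrak g_+\text{ are bijective.} \tag{5}$$

**Lemma 4.** *The algebra $\mathfrak g_{\mathbb C}$ is simple, of type $B_2$ or $G_2$.*

*Proof.* Let $\mathfrak a=\mathfrak a_0\oplus\mathfrak a_+\oplus\mathfrak a_-$ be a non-zero $\sigma$-invariant ideal. If $\mathfrak a_+=\mathfrak a_-=0$, then $\mathfrak a_0$ acts trivially on $\mathfrak g_+\oplus\mathfrak g_-$, contradicting (2). So we may assume $\mathfrak a_+\ne0$, the other case being symmetric.

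By (5), $\mathfrak a_-\supset[\mathfrak a_+,\mathfrak g_+]$ has dimension at least 2. Thus $\mathfrak a_-\wedge\mathfrak g_-=\Lambda^2\mathfrak g_-$. Applying (5) twice more gives $\mathfrak a_+=\mathfrak g_+$ and then $\mathfrak a_-=\mathfrak g_-$. So every non-zero $\sigma$-invariant ideal contains $\mathfrak g_+\oplus\mathfrak g_-$.

In particular, no such ideal is abelian. A non-zero radical would supply an abelian one, namely the last non-zero term of its derived series. Hence $\mathfrak g_{\mathbb C}$ is semisimple.

Any two non-zero $\sigma$-invariant ideals meet non-trivially, so $\sigma$ permutes the simple factors transitively. There is therefore one factor, or there are three isomorphic ones. Three would give dimension 9 or at least 24. Since $10\le\dim\mathfrak g\le14$, the lemma follows. ∎

This already proves the gap. By Lemma 3, the type does not depend on $x$. If it is $B_2$, then (1) gives $\mathfrak{sym}(J)=\mathfrak{sym}_x(J)$ for every $x$. In that case $\mathfrak{sym}(J)$ has dimension 10 and is transitive at every point.

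## 6. Identification of the models

The pair $(\mathfrak g,\sigma)$ determines $\mathfrak k$, as the fixed algebra of $\sigma$. It also determines $J_x=(2\theta+1)/\sqrt3$ on $\mathfrak g/\mathfrak k$. By (C), it determines the germ of $(M,J)$ at $x$. So it remains to list these pairs. Put $\mathfrak m=\mathfrak g\cap(\mathfrak g_+\oplus\mathfrak g_-)\cong T_xM$.

### Type $B_2$

Here $\mathfrak g=\mathfrak{so}(p,q)$ with $p+q=5$. Every automorphism of $\mathfrak{so}_5(\mathbb C)$ is conjugation by a unique element of $SO_5(\mathbb C)$. Write $\sigma=\operatorname{Ad}a$. By uniqueness, $a$ is real and has order three.

Hence there is an orthogonal decomposition $\mathbb R^5=E\oplus\ker(a-1)$. On $E$, the operator $(a-a^{-1})/\sqrt3$ is an orthogonal complex structure, for which $a$ is multiplication by $\zeta$.

Take a maximal torus of $SO_5(\mathbb C)$ containing $a$, with weights $0,\pm\varepsilon_1,\pm\varepsilon_2$ on $\mathbb C^5$. The roots are $\pm\varepsilon_j$ and $\pm\varepsilon_1\pm\varepsilon_2$. After relabelling, there are two cases.

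- If $\dim_{\mathbb C}E=1$, the characters $\varepsilon_1,\varepsilon_2$ take the values $\zeta,1$ at $a$. The roots of $\mathfrak g_+$ are $\varepsilon_1$ and $\varepsilon_1\pm\varepsilon_2$. So $\mathfrak g_+$ is abelian, contrary to (5).
- If $\dim_{\mathbb C}E=2$, they take the values $\zeta,\zeta$. The roots of $\mathfrak g_+$ are $\varepsilon_1,\varepsilon_2,-\varepsilon_1-\varepsilon_2$. The sum of any two is minus the third, so (5) holds.

The second case gives exactly the pairs $(\mathfrak g,\sigma)$ defining $M_1,M_2,M_3$. This proves (b). The computation (4) is also valid on these three spaces, so they are non-degenerate.

### The nearly Kähler metrics

On each model, the Killing form $\kappa$ of $\mathfrak g=\mathfrak{so}(p,q)$ is $\sigma$-invariant. Hence $\mathfrak m=\mathfrak k^\perp$, and $\mathfrak g_\pm$ are isotropic. So $\kappa|_{\mathfrak m}$ is non-degenerate and $J$-invariant. It defines an invariant, naturally reductive metric $g$.

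The Levi-Civita connection of such a metric is the canonical connection of $G/K$ plus $\frac12[u,v]_{\mathfrak m}$. The canonical connection makes every invariant tensor parallel [KN, Ch. X, §§2–3]. By (3), $[u,Jv]_{\mathfrak m}=-J[u,v]_{\mathfrak m}$. Therefore
$$(\nabla^g_uJ)v=\tfrac12\big([u,Jv]_{\mathfrak m}-J[u,v]_{\mathfrak m}\big)=-J[u,v]_{\mathfrak m}.$$
This is skew in $u,v$, so $\nabla^g\omega$ is a 3-form, where $\omega=g(J\cdot,\cdot)$. By (5), $\nabla_u^gJ\ne0$ for $u\ne0$. Thus the structure is strictly nearly (pseudo-)Kähler.

The signatures of $\kappa$, written as (positive, negative), are:

| | on $\mathfrak g$ | on $\mathfrak k$ | on $\mathfrak m$ |
|---|---|---|---|
| $M_1$ | $(0,10)$ | $(0,4)$ | $(0,6)$ |
| $M_2$ | $(4,6)$ | $(0,4)$ | $(4,2)$ |
| $M_3$ | $(6,4)$ | $(2,2)$ | $(4,2)$ |

On $M_1$ we replace $g$ by $-g$ to obtain a Riemannian metric.

### Type $G_2$

Here $\dim\mathfrak k=8$. By (2), $\mathfrak k$ is $\mathfrak{su}(3)$ or $\mathfrak{su}(2,1)$, and $(\mathfrak m,J)$ is its standard module $V$. We show that this determines $(\mathfrak g,\sigma)$.

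By (3) and (5), the $\mathfrak m$-component of the bracket on $\mathfrak m$ is an equivariant conjugate-linear bijection $\Lambda^2_{\mathbb C}V\to V$. By Schur's lemma it is unique up to a factor in $\mathbb C^*$. Rescaling the identification $V\to\mathfrak m$ by $c$ multiplies this factor by $\bar c^{\,2}/c$, so we can make it 1.

The remaining bracket $\mathfrak g_+\otimes\mathfrak g_-\to\mathfrak g_0$ is an equivariant map $V\otimes V^*\to\mathfrak{sl}(V)$, again unique up to a factor. This factor is fixed by the Jacobi identity
$$[[u,v],w]=[[u,w],v]+[u,[v,w]],\qquad u,v\in\mathfrak g_+,\quad w\in\mathfrak g_-.$$
Indeed, the right side is linear in the factor, while the left side is already determined and is not identically zero, by (5).

So there is at most one germ for each of the two algebras $\mathfrak k$. The classical non-degenerate octonionic structures on $S^6$ and $S^{2,4}$ realize them. This proves (a).

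### Sharpness

For sharpness and for the Corollary only, we use one more classical fact ([Dy]; see also [Ma]).

**(D)** Every proper subalgebra of the complex Lie algebra $G_2$ has dimension at most 9.

The local symmetry algebra of $M_j$ contains the ten-dimensional algebra $\mathfrak{so}(p,q)$. By (D), it is not of type $G_2$. By Lemma 4, it has dimension exactly 10. This completes the proof of the Theorem. ∎

## 7. Proof of the Corollary

Let $L$ be the identity component of $\operatorname{Aut}(J)$. By (1), its Lie algebra is a ten-dimensional subalgebra of $\mathfrak g=\mathfrak{sym}_x(J)$. By (D), we are in case (b), and this subalgebra is all of $\mathfrak g$. Every $L$-orbit is therefore open. Since $M$ is connected, $M=L/L_x$, where $L_x$ is the stabilizer of $x$.

Let $G/K$ be the local model of $M$. The group $G$ is the adjoint group of $\mathfrak g$, so $\operatorname{Ad}:L\to G$ is a covering. Each element of $\operatorname{Ad}L_x$ preserves $\mathfrak k$, its orthogonal complement $\mathfrak m$, and $J$ on $\mathfrak m$. It therefore commutes with $\sigma$, and so lies in $K$. We obtain a $J$-preserving covering $M=L/L_x\to G/K$.

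The group $K$ is connected and contains $U(1)\times U(1)$, which is a maximal torus of a maximal compact subgroup of $G$. Hence $\pi_1(K)\to\pi_1(G)$ is onto, and $G/K$ is simply connected. The covering is thus an isomorphism. ∎
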